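# Sharp time-scale separation for transportation networks with multiscale driver decisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Como, Savla, Acemoglu, Dahleh and Frazzoli, traffic flows through a network while path preferences are updated at rate $\eta$ by a perturbed best response of sensitivity $\beta$. The flow was known to approach an unquantified neighbourhood of equilibrium that shrinks as $\eta\to0$ with the perturbation fixed. We prove exact, global, exponential convergence when $\eta$ and $\eta\beta$ are below constants that do not depend on the perturbation. For logit responses of any sensitivity, and for exact best responses, the asymptotic error is $O(\eta)$, uniformly. Both orders are optimal: on a four-link network with $\eta\beta$ large, almost every solution has asymptotic error of order exactly $\eta$. The upper bounds also cover cyclic networks with locally responsive routing, and acyclic networks with several origin–destination pairs.

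## 1. Previous results and what is new

Como, Savla, Acemoglu, Dahleh and Frazzoli [1] considered an acyclic network with one origin–destination pair and a fixed perturbation $h$ of the best response. They proved that the link flows satisfy

$$\limsup_{t\to\infty}\|f(t)-f^h\|\le\delta(\eta),\qquad \lim_{\eta\to0}\delta(\eta)=0,\tag{1}$$

where $f^h$ is the perturbed Wardrop equilibrium. The function $\delta$ depends on $h$, and no rate is stated. In their simulations, with $\eta$ between $0.01$ and $100$, $\delta$ "was estimated to be uniformly zero". They listed cycles and multiple origin–destination pairs as future work.

Como and Maggistro [2, Theorem 1] extended (1) to networks with cycles and monotone tolls, for logit responses and junction routing that ignores local congestion. To my knowledge, these are the best results for general networks in this model. For parallel links, Garjani et al. [3] prove exact convergence under a smallness condition on the logit sensitivity, and leave general topologies open. Oscillations have been found with replicator dynamics [4] and with delayed information [2, 5]. Robustness of best-response dynamics to cost disturbances, without traffic dynamics, is studied in [6].

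This paper proves the following.

1. **Exact convergence.** One can take $\delta(\eta)=0$ for $\eta\le\min(\eta_0,1/(K\beta))$. For a fixed smooth $h$, singular perturbation theory [7] is the usual route to local stability at small $\eta$. The present result is global, and its threshold has the optimal dependence on $\beta$.
2. **Uniform rates.** For all convex perturbations, $\delta(\eta)\le K\sqrt\eta$. For all separable ones, including $h=0$, $\delta(\eta)\le K\eta$. The constant does not depend on $h$.
3. **Matching lower bounds.** The threshold $1/\beta$ and the error $\eta$ are optimal in order. In particular, $\delta\equiv0$ is false. Every topology allowed in [1] that has more than one path can be destabilized.
4. **More networks.** Items 1 and 2 hold with cycles and local routing together, and on acyclic networks with any number of origin–destination pairs.

## 2. Model and results

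Throughout, $|\cdot|$ is the $\ell^1$ norm, and inequalities between vectors are componentwise.

**Links.** The network is a directed multigraph with $m$ links. Link $e$ has density $\rho_e$ and outflow $f_e=\mu_e(\rho_e)$. As in [1], $\mu_e$ is $C^1$ on $[0,\infty)$, strictly increasing and strictly concave, with $\mu_e(0)=0$. The capacity is $C_e=\sup\mu_e\in(0,\infty]$. The delay is $T_e(f_e)=\mu_e^{-1}(f_e)/f_e$, with $T_e(0)=1/\mu_e'(0)$.

Drivers perceive a nondecreasing, locally Lipschitz cost $c_e:[0,C_e)\to\mathbb R$. In [1], $c_e=T_e$, and in [2] a toll is added. Since $T_e(f)=\int_0^1(\mu_e^{-1})'(sf)\,ds$, the delay is $C^1$ if $\mu_e$ is $C^2$, and $T_e'>0$ if also $\mu_e''<0$.

**Preferences.** Drivers belong to finitely many classes. Class $k$ has origin $o_k$, destination $d_k\ne o_k$ and demand $r_k>0$, with $\sum_k r_k=1$. Its simple $o_k$–$d_k$ paths form a nonempty set $\mathcal P_k$. Every link lies on one of these paths. Preferences lie in

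$$\Delta=\Big\{\pi\ge0:\ \sum_{p\in\mathcal P_k}\pi_p=r_k\text{ for all }k\Big\}.$$

Let $A$ be the link–path incidence matrix, let $x=A\pi$, and let $x^k$ be the contribution of class $k$ to $x$. If class $k$ uses a link leaving node $v$, put

$$\ell_v^k=\sum_{e\in\mathrm{out}(v)}x_e^k,\qquad R_e^k=x_e^k/\ell_v^k\quad(e\in\mathrm{out}(v)).$$

**Local decisions.** At such a node, class $k$ splits among its outgoing links according to a probability vector $G^k(f,\pi)$. This vector is continuous, is $C^1$ in $f$, and depends on $f$ only through the links leaving $v$. As in [1], for $\pi>0$ with $A\pi<C$ we assume

$$G_e^k(A\pi,\pi)=R_e^k,\qquad \partial G_e^k/\partial f_j\ge0\quad(j\ne e).\tag{2}$$

The *i-logit* rule $G_e^k\propto x_e^k\exp(-\gamma(f_e-x_e))$, with $\gamma\ge0$, is an example. The rule in [2] is the case $\gamma=0$.

We assume one of the following.

- **(H1)** The graph is acyclic. If there is more than one class, then $|\partial G_e^k/\partial f_j|\le\Gamma$.
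- **(H2)** The graph is arbitrary and there is one class. Moreover, $|\partial G_e/\partial f_j|\le\Gamma R_e$, and either $\Gamma=0$ or all capacities are finite.

The networks and local rules of [1] satisfy (H1), and those of [2] satisfy (H2). With one class and finite capacities, the i-logit rule satisfies (H2).

**Dynamics.** A *perturbation* is any proper, lower semicontinuous, convex function $h:\Delta\to\mathbb R\cup\{\infty\}$. It is *separable* if $h(\pi)=\sum_ph_p(\pi_p)$ with each $h_p$ convex. Put

$$\mathrm{BR}_h(f)=\operatorname*{argmin}_{\omega\in\Delta}\{\langle c(f),A\omega\rangle+h(\omega)\}.$$

The logit response corresponds to $h(\pi)=\beta^{-1}\sum_p\pi_p\log\pi_p$.

Write $\rho_e=\sum_k\rho_e^k$ and $f_e^k=\rho_e^k/T_e(f_e)$. The class-$k$ inflow at $v$ is $\lambda_v^k=r_k\mathbf 1_{v=o_k}+\sum_{j\in\mathrm{in}(v)}f_j^k$. The system is

$$\dot\rho_e^k=\lambda_v^kG_e^k(f,\pi)-f_e^k\quad(e\in\mathrm{out}(v)),\qquad \dot\pi=\eta(\omega-\pi),\tag{3}$$

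with $\omega(t)\in\mathrm{BR}_h(f(t))$. A *solution* is locally absolutely continuous on $[0,\infty)$, satisfies (3) almost everywhere, and has nonnegative initial densities and $\pi(0)>0$. We do not need uniqueness of solutions.

An *equilibrium* is a point $\pi^*$ with $x^*=A\pi^*<C$ and $\pi^*\in\mathrm{BR}_h(x^*)$. Thus $x^*$ is the flow $f^h$ in (1), and it is a Wardrop equilibrium when $h=0$. We say that $h$ has *sensitivity at most $\beta$* if

$$\mathrm{Reg}(\omega):=\langle c(x^*),A(\omega-\pi^*)\rangle+h(\omega)-h(\pi^*)\ge\frac{|\omega-\pi^*|^2}{2\beta}\quad\text{for all }\omega\in\Delta.\tag{4}$$

For the logit response, $\mathrm{Reg}(\omega)=\beta^{-1}\sum_p\omega_p\log(\omega_p/\pi_p^*)$, so (4) is Pinsker's inequality. By convexity and compactness, (4) holds for some $\beta$ whenever $h$ has a positive definite Hessian along $\Delta$ at $\pi^*$. This is the usual condition for the differentiability of the perturbed best response, which is used in [1].

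Finally, fix a finite vector $0<\bar x<C$ and consider the feasibility condition

$$x^*\le\bar x,\qquad x(t)\le\bar x\ \text{ for all large }t.\tag{F}$$

In [1], the domain of $h$ is a compact subset of $\{\pi:A\pi<C\}$. Then **every** solution satisfies (F), provided $\bar x_e>\max_{\omega\in\operatorname{dom}h}(A\omega)_e$. If all $C_e>1$, then $\bar x=\mathbf 1$ works for every $h$ and every solution.

**Theorem 1.** *Assume (H1) or (H2). There are $\eta_0,K>0$, depending only on the graph, the demands, $\mu$, $c$, $\Gamma$ and $\bar x$, such that the following hold for every $0<\eta\le\eta_0$, every perturbation $h$ with equilibrium $\pi^*$, and every solution satisfying (F).*

*(i) If $h$ has sensitivity at most $\beta$ and $\eta\beta\le1/K$, then*
$$|f(t)-x^*|+|\pi(t)-\pi^*|=O(e^{-\eta t/2})\qquad(t\to\infty).$$

*(ii) If each $c_e$ is $C^1$ with $c_e'>0$, then $\limsup_{t\to\infty}|f(t)-x^*|\le K\sqrt\eta$.*

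*(iii) If the costs are as in (ii) and $h$ is separable, then $\limsup_{t\to\infty}|f(t)-x^*|\le K\eta$.*

Parts (ii) and (iii) need no bound on the sensitivity. For a common $\bar x$, they allow $\eta$ and $h$ to tend to zero at arbitrary relative rates.

The next theorem uses only the functional forms given as examples in [1].

**Theorem 2.** *Consider one class and two disjoint paths, with links $(1,2)$ and $(3,4)$. Let*
$$\mu_1=\mu_3=4(1-e^{-\rho}),\qquad \mu_2=\mu_4=2(1-e^{-\rho}),\qquad c=T.$$
*Use the logit response with parameter $\beta$ and the i-logit rule with a fixed $\gamma\in[0,2]$. There are $\eta_0,K>0$ such that, for $0<\eta\le\eta_0$:*

- *if $\eta\beta\le1/K$, every solution converges to equilibrium;*
- *if $\eta\beta\ge K$, then for Lebesgue-almost every initial condition,*
$$\eta/K\le\limsup_{t\to\infty}|f(t)-x^*|\le K\eta.$$

**Theorem 3.** *Take any acyclic network with one class, no parallel links and at least two paths. Fix any $\eta>0$ and any i-logit rule. There are smooth functions $\mu_e$ as above and a $\beta>0$ for which the logit equilibrium, with $c=T$, is linearly unstable.*

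**Two remarks on the settings of [1] and [2].** In [1], $T_e$ might fail to be Lipschitz at $0$. Our proof of (i) uses the Lipschitz property only on the eventual range of $f_e$ and $x_e$. For the perturbations of [1], responses to bounded costs lie in a compact subset of $\{\pi>0\}$. By Proposition 4 below, that range is then bounded away from $0$ for small $\eta$. Since $T_e$ is $C^1$ on $(0,C_e)$, part (i) still holds, with constants depending on $h$.

The theorem of [2] also allows logit responses when some $C_e\le1$. There, for fixed $\beta$ and small $\eta$, their estimate (1) eventually puts $\omega(t)$, and hence $\pi(t)$, close to $\pi^*$. So (F) holds, and part (i) upgrades their conclusion to exact exponential convergence.

**Limitations.** The constants depend on the capacity margin through $\bar x$. I do not treat several classes on a cyclic graph, and I do not claim that $\sqrt\eta$ is optimal for nonseparable $h$.

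## 3. A uniform tracking estimate

In Sections 3 and 4, $a$ and $K$ denote positive constants depending only on the data listed in Theorem 1. They may change from line to line, and $\eta_0$ is decreased finitely many times. The constant $B$ may also depend on $\eta$ and on the solution. Differential inequalities hold almost everywhere.

Call a locally bounded function $g\ge0$ *controlled* if

$$g(t)\le Be^{-at}+K\int_0^te^{-a(t-s)}|\dot\pi(s)|\,ds\qquad(t\ge0).\tag{5}$$

Since $|\dot\pi|\le2\eta$, this implies $\limsup g\le K\eta$. Sums of controlled functions are controlled. If $g$ is controlled and $\dot N\le-aN+K(g+|\dot\pi|)$ for large $t$, then integration shows that $N\ge 0$ is controlled. Shifting the time origin changes only $B$.

**Proposition 4.** *Assume (H1) or (H2), and let $\eta\le\eta_0$. Suppose (3) holds with an arbitrary measurable input $\omega(t)\in\Delta$, with $\pi(0)>0$ and $x(t)\le\bar x$ for all $t$. Then $|f-x|$ is controlled.*

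The constants stay uniform as $\pi$ approaches the boundary of $\Delta$, where the ratios $R_e^k$ are not Lipschitz. This is what makes Theorem 1 uniform in $h$.

Put $y=f-x$ and $z_e=\rho_e-\mu_e^{-1}(x_e)$. Then $y_e$ and $z_e$ have the same sign. Since $\mu_e'$ is positive and nonincreasing,

$$a\min(1,|z_e|)\le|y_e|\le K|z_e|,\qquad \Big|\frac{d}{dt}\mu_e^{-1}(x_e)\Big|\le K|\dot\pi|.\tag{6}$$

Also $\dot x_e\ge-\eta x_e$, so $x_e>0$.

Integrating $\partial_fG^k$ along the segment from $x$ to $f$ gives, at each node,

$$G^k(f,\pi)-R^k=J^ky.$$

By (2), $J^k$ has nonnegative off-diagonal entries. Its column sums vanish because $G^k$ is a probability vector. Summing column by column gives

$$\sum_{e\in\mathrm{out}(v)}\operatorname{sgn}(y_e)(J^ky)_e\le0.\tag{7}$$

This is the basic $\ell^1$ inequality of [1].

### 3.1. Proof under (H1)

We use a cascade argument, as is done for fixed multicommodity routing policies in [8]. We show, by induction on $v$ in topological order, that $|f_e^k-x_e^k|$ is controlled for every class $k$ and every $e\in\mathrm{out}(v)$.

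By flow conservation and the induction hypothesis, $\varepsilon_v=\sum_k|\lambda_v^k-\ell_v^k|$ is controlled. Here the sum is over classes that use a link leaving $v$. For $e\in\mathrm{out}(v)$,

$$\dot\rho_e=\sum_k(\lambda_v^k-\ell_v^k)G_e^k+\sum_k\ell_v^k(J^ky)_e-y_e.$$

By (6) and (7), $N_v=\sum_{e\in\mathrm{out}(v)}|z_e|$ satisfies

$$\dot N_v\le-a\min(1,N_v)+\varepsilon_v+K|\dot\pi|.$$

For small $\eta$, the last two terms are eventually below $a/2$. Hence $N_v\le1$ eventually, and $N_v$ is controlled. With one class this completes the induction step.

With several classes, put $w_e^k=\rho_e^k-x_e^kT_e(x_e)$. The identity $\rho_e=f_eT_e(f_e)$ gives $x_e|T_e(x_e)-T_e(f_e)|\le|z_e|+|y_e|T_e(f_e)$. Therefore

$$\big|f_e^k-x_e^k-w_e^k/T_e(f_e)\big|\le KN_v.\tag{8}$$

Moreover, $|\lambda_v^kG_e^k-x_e^k|\le\varepsilon_v+KN_v$. The derivative of $x_e^kT_e(x_e)$ is at most $K|\dot\pi|$ in absolute value, because $x_eT_e'(x_e)=(\mu_e^{-1})'(x_e)-T_e(x_e)$ is bounded. Thus

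$$\frac d{dt}|w_e^k|\le-\frac{|w_e^k|}{T_e(f_e)}+K(\varepsilon_v+N_v+|\dot\pi|).$$

Once $N_v\le1$, we have $T_e(f_e)\le K$. So $|w_e^k|$ is controlled, and (8) completes the induction. ∎

### 3.2. Proof under (H2)

Drop the class index and put $N=|z|$. No link enters the origin $o$ or leaves the destination $d$.

**Step 1: an exit route.** *At any time, every node $v\ne d$ is joined to $d$ by a path whose links all have $R_e\ge1/m$.*

Let $S$ be the set of nodes reachable from $v$ by such links, and suppose $d\notin S$. Choose $w\in S$ maximizing $\ell_w$. Every $o$–$d$ path through $w$ leaves $S$, so the total $x$-flow on links leaving $S$ is at least $\ell_w$. But each of these links has $x_e<\ell_w/m$, a contradiction.

**Step 2: contraction over a unit interval.** On $[s,s+1]$, let $\hat R(t)$ be continuous routing probabilities with $\hat R_e(t)\ge R_e(s)/2$. For $e\in\mathrm{out}(v)$ put

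$$b_e=(R_e-\hat R_e)(\lambda_v-\ell_v)-\frac d{dt}\mu_e^{-1}(x_e).$$

We claim that

$$N(s+1)\le N(s)-a\min(1,N(s))+\int_s^{s+1}|b|\,dt.\tag{9}$$

Equation (3) gives

$$\dot z_e=\hat R_e\sum_{j\in\mathrm{in}(v)}y_j+\lambda_v(Jy)_e-y_e+b_e.$$

Write $y_e=\alpha_ez_e$, where $a/(1+|z_e|)\le\alpha_e\le K$ by (6). Then $\dot z=Q(t)z+b$. The matrix $Q$ is bounded by (H2) and has nonnegative off-diagonal entries. Its column $e$ sums to $-\alpha_e$ if $e$ enters $d$, and to $0$ otherwise.

Let $\zeta$ solve $\dot\zeta=Q\zeta+(|b_e|)_e$ with $\zeta_e(s)=|z_e(s)|$. Positivity of the propagator gives $|z_e|\le\zeta_e$. Hence $\alpha_e\zeta_e\ge a\zeta_e/(1+\zeta_e)$, and

$$\frac d{dt}|\zeta|=|b|-\sum_{e\in\mathrm{in}(d)}\alpha_e\zeta_e.\tag{10}$$

Choose $e_0$ with $\zeta_{e_0}(s)\ge N(s)/m$. Continue from its head to $d$ along links $e_1,\dots,e_l$ given by Step 1 at time $s$, where $0\le l\le m$. Then

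$$\dot\zeta_{e_0}\ge-K\zeta_{e_0},\qquad \dot\zeta_{e_{i+1}}\ge-K\zeta_{e_{i+1}}+\frac{a}{2m}\,\frac{\zeta_{e_i}}{1+\zeta_{e_i}}.$$

By induction on $i$, $\zeta_{e_i}\ge a\min(1,N(s))$ on $[s+i/(m+1),\,s+1]$. Inserting the bound for $e_l$ into (10) proves (9).

Identity (10) does not use the lower bound on $\hat R$. Taking $\hat R=R$ in it gives

$$N(t)\le N(s)+K\int_s^t|\dot\pi|\qquad(t\ge s).\tag{11}$$

**Step 3: $N$ is small on average.** Each summand of $\Lambda(t)=\sum_e\log(e^{\eta t}x_e(t))$ is nondecreasing, and $\Lambda(t)\le m\eta t$. So among the first $n$ intervals $[j,j+1]$, at most $K\eta n+B$ have $\Lambda(j+1)-\Lambda(j)>\log2$.

On each remaining interval, every $e^{\eta t}x_e(t)$ grows by a factor of at most $2$. Thus $R_e(t)\ge R_e(j)/2$ there, and (9) applies with $\hat R=R$. On the exceptional intervals use (11). Summing, and using (11) between integer times, gives

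$$\int_0^t\min(1,N)\le K\eta t+B.\tag{12}$$

**Step 4: relative excess flow.** Define

$$q_e=\Big(\frac{f_e}{x_e}-1\Big)_+,\quad X=\sum_ex_eq_e^2,\quad \Phi_e=\int_0^{\rho_e}\Big(\frac{\mu_e(r)}{x_e}-1\Big)_+dr,\quad\Phi=\sum_e\Phi_e.$$

Changing variables from density to flow shows that $X\le K\Phi$ always, and that $\Phi\le KX$ when $N\le1$.

For nodes, put $q_o=q_d=0$ and $q_v=\ell_v^{-1}\sum_{j\in\mathrm{in}(v)}x_jq_j$ otherwise. Then $\lambda_v\le\ell_v(1+q_v)$ for $v\ne d$. Write $e=(v,w)$ for a link from $v$ to $w$. Flow conservation and the variance identity at each node give

$$\mathcal D:=\sum_{e=(v,w)}x_eq_e(q_e-q_v)=\frac12\sum_{e=(v,w)}x_e\big[(q_e-q_v)^2+(q_e-q_w)^2\big].$$

Along any $o$–$d$ path $p$, telescoping from $q_o=0$ and applying Cauchy–Schwarz gives

$$\sum_{e\in p}q_e^2\le2m^2\sum_{e=(v,w)\in p}\big[(q_e-q_v)^2+(q_e-q_w)^2\big].$$

Averaging with weights $\pi_p$ yields $X\le4m^2\mathcal D$. This is the canonical-path argument [9], with the paths supplied by $\pi$ itself.

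We now differentiate $\Phi$. By (H2), $G_e\le R_e(1+\Gamma|y|)$. So the contribution of $\dot\rho$ is

$$\sum_eq_e\dot\rho_e\le-\mathcal D+\Gamma|y|\sum_{e=(v,w)}x_eq_e(1+q_v)\le-\frac X{4m^2}+\Gamma|y|(\sqrt{mX}+X).$$

The last step uses Cauchy–Schwarz and $\sum_{v\ne d}\ell_vq_v^2\le X$.

The contribution of $\dot x_e$ is $-(\Phi_e+(z_e)_+)\dot x_e/x_e$. Fix $\kappa>0$ with $(1+\kappa)\bar x<C$. The densities with $x_e\le\mu_e(r)\le(1+\kappa)x_e$ form an interval of length at most $Kx_e$. Beyond it, the integrand of $\Phi_e$ is at least $\kappa$. Hence $(z_e)_+\le K(x_e+\Phi_e)$. Since $-\dot x_e\le\eta x_e$, this contribution is at most $K\eta\Phi_e+K|\dot x_e|$.

By (H2) and (6), $\Gamma|y|\le K\min(1,N)$. Altogether,

$$\dot\Phi\le-\frac X{4m^2}+K\min(1,N)(\sqrt X+X)+K\eta\Phi+K|\dot\pi|.$$

In particular, $\dot\Phi\le K(1+\Phi)$ always. For a suitable constant $\varepsilon_0\in(0,1)$ and small $\eta$, Young's inequality also gives

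$$\dot\Phi\le-a\Phi+K(N^2+|\dot\pi|)\qquad\text{whenever }N\le\varepsilon_0.\tag{13}$$

Combining the two cases,

$$\frac d{dt}\log(1+\Phi)\le-\frac{a\Phi}{1+\Phi}+K\min(1,N)+K\eta.$$

By (12), it follows that $\int_0^t[\min(1,N)+\Phi/(1+\Phi)]\le K\eta t+B$. So for small $\eta$ there is a time at which $N+\Phi\le K\eta$. Take it as the new time origin.

**Step 5: closing the estimates.** Write $N_n=N(n)$, $\Phi_n=\Phi(n)$ and $I_n=\int_n^{n+1}|\dot\pi|$. On $[n,n+1]$, apply Step 2 with the frozen routing $\hat R=R(n)$.

Since $1+q\le2+q^2$, we have $0\le\lambda_v\le2\ell_v+X$, so $|\lambda_v-\ell_v|\le\ell_v+X$. Also

$$\ell_v(t)\sum_{e\in\mathrm{out}(v)}|R_e(t)-R_e(n)|\le2\sum_{e\in\mathrm{out}(v)}|x_e(t)-x_e(n)|\le KI_n.$$

Therefore $\int_n^{n+1}|b|\le K(I_n+\sup_{[n,n+1]}\Phi)$.

Suppose $N_n\le\varepsilon\le\varepsilon_0/2$, with $\eta$ small relative to $\varepsilon$. By (11), $N\le2\varepsilon$ and $N^2\le2\varepsilon N_n+KI_n$ on the interval. Now (9) and (13) give constants $a_1\in(0,1)$ and $K_1$, independent of $\varepsilon$, such that

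$$\begin{aligned}N_{n+1}&\le(1-a_1)N_n+K_1(\Phi_n+\varepsilon N_n+I_n),\\ \Phi_{n+1}&\le(1-a_1)\Phi_n+K_1(\varepsilon N_n+I_n).\end{aligned}$$

Set $M=2K_1/a_1$ and fix $\varepsilon$ with $(1+M)K_1\varepsilon\le a_1/2$. Then $Z_n=N_n+M\Phi_n$ satisfies

$$Z_{n+1}\le(1-a_1/2)Z_n+KI_n\tag{14}$$

as long as $N_n\le\varepsilon$. We have $Z_0\le K\eta$ and $I_n\le2\eta$. For small $\eta$, induction therefore gives $Z_n\le\varepsilon$ for all $n$. Iterating (14) and using (11) shows that $N$ is controlled. By (6), so is $|f-x|$. ∎

## 4. Proof of Theorem 1

Fix a finite $\hat x$ with $\bar x<\hat x<C$. By (F) and Proposition 4, after a time shift we may assume that $x(t)\le\bar x$, that $f(t)\le\hat x$, and that $g=|f-x|$ satisfies (5). In particular, $\limsup g\le K\eta$.

Put $c^*=c(x^*)$ and $\nu=\omega-\pi^*$. Since $\omega$ is a best response to $f$,

$$\langle c(f)-c^*,A\nu\rangle\le-\mathrm{Reg}(\omega)\le0.$$

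Consider the Bregman divergence of the Beckmann potential,

$$D=\sum_e\int_{x_e^*}^{x_e}(c_e(r)-c_e^*)\,dr.$$

Monotonicity of the costs gives $0\le D\le\langle c(x)-c^*,x-x^*\rangle$. Since $\dot x=\eta(A\nu-(x-x^*))$, we obtain

$$\dot D+\eta D\le\eta\langle c(x)-c^*,A\nu\rangle\le\eta\big(Kg|\nu|-\mathrm{Reg}(\omega)\big).\tag{15}$$

### Part (i)

For a horizon $\tau$, write $\|\phi\|_\tau^2=\int_0^\tau e^{\eta t}|\phi(t)|^2dt$. We have

$$\pi(t)-\pi^*=e^{-\eta t}(\pi(0)-\pi^*)+\eta\int_0^te^{-\eta(t-s)}\nu(s)\,ds.\tag{16}$$

Young's convolution inequality gives $\|\pi-\pi^*\|_\tau\le B+2\|\nu\|_\tau$. Hence $\|\dot\pi\|_\tau\le B+3\eta\|\nu\|_\tau$. For $\eta\le a$, the same inequality applied to (5) gives

$$\|g\|_\tau\le B+K\|\dot\pi\|_\tau\le B+K\eta\|\nu\|_\tau.$$

All constants are independent of $\tau$. Multiply (15) by $e^{\eta t}$, integrate, and use (4):

$$0\le e^{\eta\tau}D(\tau)\le D(0)+B\|\nu\|_\tau+\eta\Big(K_2\eta-\frac1{2\beta}\Big)\|\nu\|_\tau^2,$$

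where $K_2$ depends only on the data. If $\eta\beta\le1/(4K_2)$, then $\|\nu\|_\tau$ is bounded as $\tau\to\infty$, and so is $\|\dot\pi\|_\tau$. Cauchy–Schwarz in (16) and (5) now shows that $|\pi-\pi^*|$ and $g$ are $O(e^{-\eta t/2})$. This proves (i).

### Part (ii)

Here $D\ge a|x-x^*|^2$. Since $|\nu|\le2$ and $\mathrm{Reg}\ge0$, (15) gives $\limsup D\le K\limsup g\le K\eta$. Hence $\limsup|x-x^*|\le K\sqrt\eta$, which proves (ii).

### Part (iii)

To remove the square root we use a maximum of quadratic functions indexed by subspaces. This device comes from the theory of the polyhedral play operator and Skorokhod map; see [10, 11].

**Lemma 5.** *Let $\mathcal U$ be a finite subset of a Euclidean space with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $\varepsilon>0$. Suppose $\chi$ is locally absolutely continuous and, for almost every large $t$,*
$$\dot\chi=\eta\Big(\sum_{u\in\mathcal U}k_u(t)u-\chi\Big),\qquad k_u(t)\ge0.$$
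*Suppose also that there is a vector $\xi(t)$, with $\|\xi(t)\|\le\varepsilon$, such that $(\chi+\xi,u)\le0$ whenever $k_u>0$. Then $\limsup\|\chi\|\le K_{\mathcal U}\varepsilon$. The constant is uniform over uniformly equivalent inner products.*

*Proof.* Let $L$ range over the subspaces spanned by subsets of $\mathcal U$, including $\{0\}$. Choose $\theta>0$ such that $\operatorname{dist}(u,L)\ge\theta\|u\|$ whenever $u\in\mathcal U\setminus L$. One $\theta$ works for a uniformly equivalent family of inner products. Define

$$b_0=0,\qquad b_{j+1}=b_j+\theta^{-2}(\sqrt{b_j}+2)^2,$$

$$V_L=\operatorname{dist}(\chi,L)^2+b_{\dim L}\varepsilon^2,\qquad V=\max_LV_L.$$

At almost every time, $\dot V=\dot V_L$ for every maximizing $L$. Fix such an $L$, of dimension $j$. Write $\chi=\chi_L+n$ with $\chi_L\in L$ and $n\perp L$.

The inequality $V_L\ge V_{\{0\}}$ gives $\|\chi_L\|\le\sqrt{b_j}\,\varepsilon$. For $u\in\mathcal U\setminus L$, the inequality $V_L\ge V_{L+\mathbb Ru}$ gives

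$$\frac{(n,u)^2}{\operatorname{dist}(u,L)^2}\ge(b_{j+1}-b_j)\varepsilon^2.$$

Consequently

$$|(n,u)|\ge(\sqrt{b_j}+2)\varepsilon\|u\|>|(\chi_L+\xi,u)|.$$

So $(n,u)$ has the sign of $(\chi+\xi,u)$. For $u\in L$ we have $(n,u)=0$. In both cases $k_u(n,u)\le0$. With $\bar b=\max_L b_{\dim L}$, it follows that

$$\dot V=2(n,\dot\chi)\le-2\eta\|n\|^2\le-2\eta(V-\bar b\varepsilon^2).$$

Since $\|\chi\|^2\le V$, the lemma holds with $K_{\mathcal U}=\sqrt{\bar b}$. ∎

Let $\mathcal U$ consist of the vectors $A(\mathbf e_p-\mathbf e_q)$, where $p,q$ are paths of the same class and $\mathbf e_p$ is a coordinate vector. The vector $\nu$ sums to zero on each class. It is therefore a nonnegative combination of vectors $\mathbf e_p-\mathbf e_q$ with $p,q$ in the same class and $\nu_p>0>\nu_q$.

For such a pair and small $s>0$, put

$$\omega'=\omega-s(\mathbf e_p-\mathbf e_q),\qquad\pi'=\pi^*+s(\mathbf e_p-\mathbf e_q).$$

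Both lie in $\Delta$. Separability and convexity give $h(\omega')+h(\pi')\le h(\omega)+h(\pi^*)$. Add the optimality inequality for $\omega$ against $\omega'$ to that for $\pi^*$ against $\pi'$. This gives

$$\langle c(f)-c^*,A(\mathbf e_p-\mathbf e_q)\rangle\le0.\tag{17}$$

Let $H=\operatorname{diag}(c_e'(x_e^*))$ and use the inner product $(u,u')=\langle Hu,u'\rangle$. These inner products are uniformly equivalent for $x^*\le\bar x$. Put $\chi=x-x^*$, and define $\xi$ by $c(f)-c^*=H(\chi+\xi)$. By (17), Lemma 5 applies with any $\varepsilon>\limsup\|\xi\|$.

Let $\varpi$ be a common modulus of continuity of the $c_e'$ on $[0,\bar x_e]$. Then

$$\|\xi\|\le Kg+K\varpi(|\chi|)\|\chi\|.$$

By part (ii), $Z=\limsup\|\chi\|$ therefore satisfies

$$Z\le K\eta+K\varpi(K\sqrt\eta)\,Z.$$

For small $\eta_0$, the last term is at most $Z/2$. So $Z\le K\eta$, which proves (iii). ∎

## 5. Proof of Theorem 2

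All capacities exceed $1$, and $T_e'>0$. The convergence statement and the upper bound therefore follow from Theorem 1. For the lower bound we construct a Chetaev function (see [7]) on a ball of radius proportional to $\eta$. Constants in this section are independent of $\eta$ and $\beta$.

**Coordinates.** By symmetry, $x_e^*=1/2$ for all $e$. Let $\rho^*$ be the equilibrium density. Put

$$z=x_1-x_3,\quad \delta_1=\rho_1-\rho_3,\quad\delta_2=\rho_2-\rho_4,\quad u=T_1+T_2-T_3-T_4,$$

and $\sigma(u)=\tanh(\beta u/2)$. The state is $s=(\rho-\rho^*,z)\in\mathbb R^5$, and

$$\dot z=-\eta(z+\sigma(u)),\qquad \dot\delta_1=\tanh\Big(\operatorname{artanh}z+\frac\gamma2(z-f_1+f_3)\Big)-(f_1-f_3).\tag{18}$$

Let $p_i=\mu_i'(\rho_i^*)$, and let $\tau_i$ be the derivative of $\rho/\mu_i(\rho)$ at $\rho_i^*$. Then

$$\tau_1=2\big(1-7\log\tfrac87\big)=0.1305\ldots,\qquad\tau_2=2\big(1-3\log\tfrac43\big)=0.2739\ldots$$

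Put $g=1+\gamma/2\le2$. Since $\tau_2>2\tau_1$, both

$$b=g\tau_1\qquad\text{and}\qquad k=p_1(\tau_2/\tau_1-g)$$

are positive. To first order in $s$,

$$u=\tau_1\delta_1+\tau_2\delta_2,\qquad\dot\delta_1=g(z-p_1\delta_1),\qquad\dot\delta_2=p_1\delta_1-p_2\delta_2.\tag{19}$$

Define $w=\dot u$, which is a smooth function of $s$ independent of $\eta$ and $\beta$. Also define

$$\xi=(\rho_1+\rho_3-2\rho_1^*,\ \rho_2+\rho_4-2\rho_2^*,\ \delta_2).$$

The pair $(u,\xi)$ gives local coordinates for $\rho$. Since $\partial w/\partial z=b$ at $s=0$, the triple $(u,w,\xi)$ gives local coordinates for $s$.

The derivative $\dot\xi$ depends only on $\rho$, so

$$\dot\xi=S\xi+O(|u|+|\xi|^2).$$

Here $S$ is triangular, with diagonal entries $-p_1$, $-p_2$ and $-(p_2+p_1\tau_2/\tau_1)$. Choose a symmetric $P$ with $PS+S^\top P=-I$.

By (19), the linear part of $\dot w$ is $b\dot z+(\tau_2-g\tau_1)p_1\dot\delta_1-\tau_2p_2\dot\delta_2$. To first order, $\tau_1\dot\delta_1=w-\tau_2\dot\delta_2$ and $\dot\delta_2=O(|u|+|\xi|)$. Using $\partial w/\partial z=b+O(|s|)$ and $|\dot z|\le2\eta$ for the nonlinear terms, we obtain

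$$\dot w=-b\eta\sigma(u)+kw+E,\qquad|E|\le K(|u|+|\xi|)+K(\eta+|s|)|s|.$$

Thus $u$ behaves like an oscillator with negative damping. For small $\eta$ and $|s|$, we have $|E|\le K(|u|+|\xi|)+k|w|/8$.

**The Chetaev function.** Let

$$V=\frac{w^2}2+b\eta\int_0^u\sigma(r)\,dr-\frac k2uw-M\xi^\top P\xi.$$

Its derivative is

$$\dot V=\frac k2w^2+\frac{kb}2\eta u\sigma(u)-\frac{k^2}2uw+\Big(w-\frac k2u\Big)E+M\big(\|\xi\|_2^2+O(|u||\xi|+|\xi|^3)\big).$$

For small $\eta$ and $|s|$, Young's inequality gives

$$\dot V\ge\frac k4w^2+\frac{kb}2\eta u\sigma(u)-K_3(u^2+\|\xi\|_2^2)+M\Big(\frac12\|\xi\|_2^2-K_3u^2\Big),$$

with $K_3$ independent of $M$. Fix $M=2K_3+2$. Since $\tanh r\ge\frac12\min(r,1)$ for $r\ge0$,

$$\eta u\sigma(u)\ge\min\Big(\frac{\eta\beta}4u^2,\ \frac\eta2|u|\Big).$$

Hence there are constants $a_0,K_0>0$ such that, for small $\eta$,

$$\dot V\ge a|s|^2\qquad\text{whenever }\eta\beta\ge K_0\text{ and }|s|\le a_0\eta.\tag{20}$$

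**Almost no solution stays in this ball.** Assume $\eta\beta\ge K_0$. If a solution eventually stays in $\{|s|\le a_0\eta\}$, then $V$ is bounded along it, so (20) gives $\int^\infty|s|^2<\infty$. As $\dot s$ is bounded, $s\to0$.

Let $J$ be the Jacobian of the system at $0$, and let $s^\top Ws$ be the quadratic part of $V$. By (20), $J^\top W+WJ$ is positive definite. Testing on eigenvectors shows that $J$ has no eigenvalue on the imaginary axis. The form $s^\top Ws$ increases along the linearized flow and is positive in the $w$ direction. So not all eigenvalues of $J$ have negative real part.

By the stable manifold theorem, the initial conditions with $s\to0$ lie in a countable union of submanifolds of dimension at most $4$. They form a null set.

**From states to flows.** Suppose $\limsup|f-x^*|<\varepsilon\eta$, with $\varepsilon$ small. Then $|\rho-\rho^*|\le K\varepsilon\eta$ eventually. At a late time $t$, write $|z(t)|=\vartheta\eta$, and assume by symmetry that $z(t)\ge0$.

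Since $|\dot z|\le2\eta$, we have $z\ge\vartheta\eta/2$ on $[t,t+\vartheta/4]$. As $\tanh$ is increasing and $1$-Lipschitz, (18) gives

$$\dot\delta_1\ge z-2|f_1-f_3|\ge(\vartheta/2-2\varepsilon)\eta$$

on that interval. Integrating yields $(\vartheta/4)(\vartheta/2-2\varepsilon)\le K\varepsilon$, so $\vartheta\le K\sqrt\varepsilon$.

For a sufficiently small constant $\varepsilon$, the solution therefore eventually stays in $\{|s|\le a_0\eta\}$. Its initial condition lies in the null set above. This proves the lower bound. ∎

## 6. Proof of Theorem 3

Number the nodes consecutively in topological order. Since there are two paths and no parallel links, some node is avoided by some path. Let $v_0$ be the last such node. Then $v_0+1$ lies on every path, so every link leaving $v_0$ ends at $v_0+1$. Thus $v_0$ has exactly one outgoing link, $e_0$.

Let $\pi^*$ be uniform and put $x^*=A\pi^*$. Then $0<x_{e_0}^*<1$. For each link $e=(v,w)$, put $t_e=w-v$ and choose $\mu_e$ with

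$$\mu_e(t_ex_e^*)=x_e^*,\qquad\mu_e'(t_ex_e^*)=p_e.$$

Every $p_e\in(0,1/t_e)$ is attained by a function $\alpha\rho+\alpha'(1-e^{-\theta\rho})$ with positive parameters. All paths have the same delay at $x^*$, so $\pi^*$ is the logit equilibrium for every $\beta$.

The right-hand side of the density equation vanishes whenever $f=A\pi$. The linearization, with $\sum_p\tilde\pi_p=0$, is therefore

$$\dot{\tilde\rho}=L\big(\operatorname{diag}(p)\tilde\rho-A\tilde\pi\big),\qquad\dot{\tilde\pi}=-\eta\tilde\pi-\eta\beta\,\Sigma A^\top\operatorname{diag}(\tau)\tilde\rho.$$

Here $\Sigma=\operatorname{diag}(\pi^*)-\pi^*\pi^{*\top}$ and $\tau_e=(1-p_et_e)/x_e^*$. The matrix $L$ is block triangular. Its diagonal blocks $\ell_v\partial_fG-I$ are negative definite for the i-logit rule, so $L$ is invertible.

The Jacobian depends continuously on $(p_e)$. It thus suffices to find an unstable eigenvalue in the limiting case $p_e=1/t_e$ for $e\ne e_0$, with $p_{e_0}=1/(2t_{e_0})$. In this case only $\tau_{e_0}$ is nonzero. The Jacobian is $J_0-\beta\,\mathbf b\mathbf c^\top$, where $J_0$ is invertible, $\mathbf c^\top$ extracts $\tilde\rho_{e_0}$, and

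$$\mathbf b=(0,\ \eta\tau_{e_0}\Sigma A^\top\mathbf e_{e_0}).$$

Every zero of $1+\beta\varphi(s)$ outside the spectrum of $J_0$ is an eigenvalue of the Jacobian, where $\varphi(s)=\mathbf c^\top(sI-J_0)^{-1}\mathbf b$.

We have $\mathbf c^\top\mathbf b=0$. Also $\mathbf c^\top J_0\mathbf b=0$, because the equation $\dot\rho_{e_0}=\lambda_{v_0}-f_{e_0}$ does not involve $\pi$. On the other hand,

$$\varphi(0)=\tau_{e_0}x_{e_0}^*(1-x_{e_0}^*)/p_{e_0}\ne0.$$

So $\varphi(s)\sim\kappa s^{-r}$ at infinity, for some $\kappa\ne0$ and some integer $r\ge3$.

As $\beta\to\infty$, the function $1+\beta\varphi(\beta^{1/r}s)$ tends to $1+\kappa s^{-r}$, locally uniformly for $s\ne0$. Since $r\ge3$, the limit has a zero with positive real part. By Hurwitz's theorem, the Jacobian has an eigenvalue with positive real part for large $\beta$. Fix such a $\beta$. The instability persists when the $p_e$ with $e\ne e_0$ are decreased slightly. ∎
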